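\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\poly}{\mathrm{poly}}

\title{The pass complexity of finding duplicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A stream of $m>n$ numbers from $\{1,2,\dots,n\}$ must contain a duplicate. A deterministic algorithm with $O(\log n)$ bits of memory can find one by binary search, using $O(\log n)$ passes. Muthukrishnan asked whether so many passes are needed. Tarui showed that $\Omega(\log n/\log\log n)$ are needed when $m=n+1$, and asked whether constantly many suffice when $m=2n$, or when $m=\poly(n)$.

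We prove that $\Omega(\log n)$ passes are needed in all of these cases. More generally, for every $m>n$ and every memory size $s$ between $C\log m$ and $n$, the optimal number of passes is $\Theta(\log n/\log(s/\log n))$. We also determine the space needed with $p$ passes to within a factor of $O((\log n)^{1/p})$. In particular it is $\Omega(n^{1/p})$, whereas the previous bound was $\Omega(n^{1/(2p-1)})$ and was proved for $m=n+1$. The proof labels memory states much as Garg and Schneider do in their lower bound for the mirror game.

For the easier task of listing $n/k$ numbers that include a duplicate, we show that $p$ passes need $\Theta(k^{1/p}\log n)$ bits when $k\le n^{1/9}$ and $m=\poly(n)$.
\end{abstract}

\section{Introduction}

\subsection{Duplicates and binary search}

Here is a puzzle. Someone reads aloud a list of $m$ numbers from $\{1,2,\dots,n\}$, where $m>n$. You have very little memory and no coins to toss, but you may ask to hear the same list again. How many readings do you need before you can name a number that occurs twice?

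There is a natural solution with $O(\log n)$ bits of memory. Listen only to the first $n+1$ entries, and count how many fall in each half of the range. One half receives more entries than it has numbers, so in the next reading you can restrict attention to that half. This takes $\lceil\log n\rceil$ passes. In 2005, Muthukrishnan asked whether the true answer for $m=n+1$ is $\Omega(\log n)$, $O(1)$, or something in between (see \cite{For05}). Tarui \cite{Tar07} proved that $\Omega(\log n/\log\log n)$ passes are needed in this case, and that $p$ passes require $\Omega(n^{1/(2p-1)})$ bits.

Binary search ignores most of a long stream, which seems wasteful. When $m=2n$, a random entry is a duplicate with probability at least $1/2$, and when $m=n^2$ almost every entry is one. Can a deterministic algorithm take advantage of this? Tarui asked for either a super-constant lower bound on the number of passes or a constant upper bound when $m=2n$ \cite{Tar07}, and later posed the same question for $m=n^2$ and $m=\poly(n)$ \cite{Tar12}. We know of no published progress on it.

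We show that long streams do not help, and that binary search is optimal up to a constant factor.

\begin{theorem}[Restatement of Theorem \ref{thm:main}]
Let $m>n\ge 2^{16}$ and $s\ge\log m$. Suppose a deterministic algorithm with $p$ passes and $s$ bits of space finds a duplicate in every stream of length $m$. Then $s\ge n/60$ if $p=1$, and $s\ge \frac{1}{660}\,n^{1/p}(\log n)^{1-2/p}$ if $p\ge 2$.
\end{theorem}

In particular, $O(\log n)$ bits of space require $\Omega(\log n)$ passes whenever $n<m\le\poly(n)$. This answers both Muthukrishnan's question and Tarui's.

\subsection{Memory states and their labels}

Tarui's proof goes through two-party communication, and that approach cannot answer either question. If $m\ge 2n$ and the stream is split between two players, then either one of them holds a duplicate or both of them hold every number. If $m=n+1$, the two players face the Karchmer--Wigderson game \cite{KW90} of a threshold function. Monotone formulas of logarithmic depth \cite{Val84} let them solve it in $O(\log n/\log\log n)$ rounds of $O(\log n)$ bits.

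Our argument instead resembles that of Garg and Schneider \cite{GS19} for the mirror game, in which two players take turns saying numbers and must avoid a repeat. They label each memory state of one player with the sets of numbers that could have been said on the way to it. Her opponent then stays away from a chosen set of numbers until she commits to one of them, and she turns out to be wrong under one of the labels. The Oddtown theorem limits the labels that a state can carry without this happening.

Our adversary also tracks states instead of histories, stays away from a chosen set, and decides which history took place only at the end. Our problem has no parity to exploit, so a hitting-set bound takes the place of the Oddtown theorem.

For one pass the argument is short. Call a number \textit{known} at a state if it occurs in every history leading to that state. The adversary picks a random set $R$ of density $1/8$, the \textit{reserve}, and never says its elements. At each state he visits, the known numbers therefore miss $R$. There are only $2^{O(s)}$ states, so there can be only $O(s)$ known numbers. He says any number that is neither reserved nor known. The stream he produces is full of duplicates. Even so, for every $x$, the current state always has \textit{some} history in which $x$ occurs at most once.

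With more passes, the adversary cannot tell in which state the next pass will begin, and he has to defend against all $2^s$ possibilities at once. We give each of them a random \textit{height} $h$, and ask that it be defended by histories that avoid the first $h$ sets in a sequence of random reserves. Most start states will have slack: they could be defended while avoiding one more reserve. We show that all of these together forbid few numbers.

The remaining start states are \textit{tight}, and their heights can be read off from the memory. Predicting a height costs about $\log n$ bits, so on average only $O(s/\log n)$ start states per pass are tight. The adversary thus has to attend only to a tree of depth $p$ with branching $O(s/\log n)$. He succeeds unless this tree has $n^{\Omega(1)}$ vertices.

Several ingredients have precedents. Hitting the sets attached to memory states with a random set is close to the one-pass arguments of Stoeckl \cite{Sto23} for missing items and of Assadi, Chen and Sun \cite{ACS22} for coloring. Labeling states by what holds on all of their histories is also central to \cite{RWY02} and \cite{Wan24}. The random heights are reminiscent of the random thresholds in Razborov's pigeon filter lemma \cite{Raz03}. Our lower bounds do not rely on results from these papers.

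\subsection{Algorithms that count}

Splitting the range into more than two parts gives a well-known $p$-pass algorithm with $O(n^{1/p}(\log n)^{1-1/p})$ bits (Theorem \ref{thm:upper}). Our lower bound is within a factor of $O((\log n)^{1/p})$ of this, which is a constant once $p\ge\log\log n$. As a function of the space, the number of passes is determined up to a constant factor: it is $\Theta(\log n/\log(s/\log n))$ (Corollary \ref{cor:passes}).

Randomized algorithms do far better. Gopalan and Radhakrishnan \cite{GR09} find a duplicate in one pass with $O(\log^3 n)$ bits, and Jowhari, Sa\u{g}lam and Tardos \cite{JST11} reduced this to the optimal $O(\log^2 n)$. With $O(\log n)$ bits, $O(\log\log n)$ randomized passes suffice \cite{IPW11}. On the other hand, Goldwasser, Grossman, Mohanty and Woodruff \cite{GGMW20} showed that one pass needs nearly linear space for $m=3n/2$ if the output must be the same on most runs.

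\subsection{Lists and branching programs}

Suppose the algorithm only has to output $n/k$ numbers, at least one of which is a duplicate. Here we get matching bounds of $\Theta(k^{1/p}\log n)$ bits for $k\le n^{1/9}$ (Theorem \ref{thm:list}). As a consequence, finding even one moderately frequent letter in a stream of length $m$ over a small alphabet of $k$ letters takes $\Omega(k^{1/p}\log m)$ bits (Corollary \ref{cor:letter}). The closest earlier result is due to Wang \cite{Wan24}, who proved that $\Omega(k\log(m/k))$ bits are needed to estimate all $k$ frequencies in one pass.

Finding a duplicate is also the search problem of the weak pigeonhole principle. Razborov, Wigderson and Yao \cite{RWY02} proved an exponential lower bound, for any number of pigeons, on read-once branching programs that examine one pigeon at a time. We obtain a bound of $2^{\Omega(n^{1/p})}$, again for any number of pigeons, on programs that read the pigeons $p$ times in one fixed order (Corollary \ref{cor:bp}).

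\section{Definitions and Preliminaries}\label{sec:def}

\paragraph*{Notation} Let $[n]=\{1,2,\dots,n\}$. Logarithms are to base $2$. A \textit{word} is a finite sequence of elements of $[n]$, and $zy$ is the word $z$ followed by the number $y$. A word \textit{avoids} a set $A$ if none of its entries lies in $A$.

\subsection{The duplicate problem}

A \textit{$p$-pass algorithm with space $s$} for streams in $[n]^m$ consists of a set $Q$ of $2^s$ states, an initial state, transition functions $f_{d,t}:Q\times[n]\to Q$ for $d\in[p]$ and $t\in[m]$, and an output function $g:Q\to[n]$. On reading $y$ at position $t$ of pass $d$, the algorithm moves from state $u$ to state $f_{d,t}(u,y)$. Each pass begins in the state where the previous one ended, and the output is $g$ applied to the last state. The algorithm \textit{finds duplicates} if, on every stream in $[n]^m$, its output occurs at least twice in the stream.

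The functions are arbitrary, and the algorithm knows $d$ and $t$ for free. We assume that $s\ge\log m$, which is the space needed to store a position. An algorithm with less space can be padded, so in general our lower bounds apply to $\max(s,\lceil\log m\rceil)$.

\subsection{Configurations}

We will follow several passes side by side, each from a guessed start state.

\begin{definition}
A \textit{configuration} of \textit{depth} $d\in[p]$ and \textit{time} $t\in\{0,\dots,m\}$ is a tuple
\[X=(t;\ q_1,u_1;\ \dots;\ q_d,u_d)\]
with all $q_i,u_i\in Q$. A word $z$ \textit{fits} $X$ if it has length $t$ and, for every $i\le d$, pass $i$ started in state $q_i$ is in state $u_i$ after reading $z$.
\end{definition}

The words that fit $X$ are its labels. If $t<m$ and $y\in[n]$, let $Xy$ be the configuration of time $t+1$ obtained by replacing each $u_i$ with $f_{i,t+1}(u_i,y)$. If $z$ fits $X$, then $zy$ fits $Xy$.

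For $d<p$, we write $(X;q,u)$ for the configuration of depth $d+1$ that extends $X$ by the pair $q,u$. Note that $(X;q,u)y=(Xy;q,u')$ for some $u'\in Q$.

\subsection{Two standard facts}

\begin{lemma}\label{lem:product}
Suppose some random choices are revealed in steps. Let $\xi_i\ge0$ be determined by the first $i$ steps, and have expectation at most $1$ given the first $i-1$ steps. Then $\Pr[\prod_i\xi_i>T]\le 1/T$ for every $T>0$.
\end{lemma}
\begin{proof}
The product has expectation at most $1$, so this is Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:tree}
In a finite rooted tree, suppose that for every vertex at a certain depth, the numbers of children of its proper ancestors have product at most $P$. Then there are at most $P$ vertices at that depth.
\end{lemma}
\begin{proof}
Walk down from the root, moving to a uniformly random child for as long as there is one. Each vertex at the given depth is visited with probability at least $1/P$, and these events are disjoint.
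\end{proof}

\section{Finding a duplicate requires many passes}\label{sec:lower}

We first define the ``safe'' configurations, which are those from which the adversary can still refute any answer. We then show that he can keep the configuration safe until the stream ends.

Fix a $p$-pass algorithm with space $s\ge\max(\log m,\,p,\,16)$, and fix real numbers $b_1,\dots,b_{p-1}\in[1,s]$. For $d<p$, set
\[L_d=\lceil 3s\,2^{b_d}\rceil,\qquad \delta_d=\frac{1}{8pL_d}.\]
Then $L_d\le 4s\,2^{b_d}\le 2^{2s}$. We make the following random choices, with independent coins.

\begin{enumerate}
\item For $d<p$ and $1\le j\le L_d$, the \textit{reserve} $R_{d,j}\subseteq[n]$ contains each number with probability $\delta_d$. Write $R_{d,\le j}=R_{d,1}\cup\dots\cup R_{d,j}$, so that $R_{d,\le0}=\emptyset$.
\item For $d<p$, we form a chain $Q=N_{d,0}\supseteq N_{d,1}\supseteq\dots\supseteq N_{d,L_d}$, in which each element of $N_{d,j}$ is left out of $N_{d,j+1}$ with probability $2^{-b_d}$. The \textit{height} $h_d(q)$ is the largest $j$ with $q\in N_{d,j}$.
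\item The last reserve $R_p\subseteq[n]$ contains each number with probability $1/8$.
\end{enumerate}

We say that $R_{d,j}$ and $N_{d,j}$ have \textit{index} $d$, and that $R_p$ has index $p$. Let $R^{(d)}$ be the union of all reserves of index at least $d$, and let $R=R^{(1)}$.

\begin{definition}\label{def:safe}
Let $X$ be a configuration of depth $d$, and let $A\subseteq[n]$.
\begin{enumerate}
\item If $d=p$, then $X$ is \textit{$A$-safe} if for every $x\in[n]$ there is a word that fits $X$, avoids $A$, and contains $x$ at most once, and not at all if $x\in R_p$.
\item If $d<p$, then $X$ is \textit{$A$-safe} if for every $q\in Q$ there is a $u\in Q$ such that $(X;q,u)$ is $(A\cup R_{d,\le h_d(q)})$-safe.
\end{enumerate}
\end{definition}

For a fixed $A$, whether a configuration of depth $d$ is $A$-safe depends only on the choices of index at least $d$. The next lemma says that a number which all the relevant histories avoid can be said once without harm.

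\begin{lemma}\label{lem:spend}
Let $X$ be an $A$-safe configuration of depth $d$.
\begin{enumerate}
\item $X$ is $A'$-safe for every $A'\subseteq A$.
\item If $X$ has time less than $m$ and $y\in A\setminus R^{(d)}$, then $Xy$ is $(A\setminus\{y\})$-safe.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts go by downward induction on $d$, and the first is immediate.

For the second, suppose $d=p$. Given $x$, take the word $z$ from Definition \ref{def:safe}. It avoids $A$, so it does not contain $y$. The word $zy$ fits $Xy$ and avoids $A\setminus\{y\}$. If $x\ne y$, it contains $x$ as often as $z$ does. If $x=y$, it contains $x$ once, which is allowed because $y\notin R_p$.

Now suppose $d<p$. Given $q$, let $B=R_{d,\le h_d(q)}$ and take $u$ such that $(X;q,u)$ is $(A\cup B)$-safe. We have $y\notin B$ and $y\notin R^{(d+1)}$. By induction, $(X;q,u)y$ is $((A\setminus\{y\})\cup B)$-safe, and it has the form $(Xy;q,u')$.
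\end{proof}

\begin{lemma}\label{lem:ends}
Let $q_1$ be the initial state. The configuration $(0;q_1,q_1)$ is $\emptyset$-safe. If some configuration $(m;q_1,u_1)$ is $\emptyset$-safe, then the algorithm does not find duplicates.
\end{lemma}
\begin{proof}
The empty word fits every configuration of the form $(0;q_1,q_1;\dots;q_d,q_d)$. By downward induction on $d$, each of these is $A$-safe for every $A$.

For the second statement, apply Definition \ref{def:safe} with $q=u_1$ to obtain a state $u_2$, then with $q=u_2$ to obtain $u_3$, and so on. We arrive at a configuration
\[(m;\ q_1,u_1;\ u_1,u_2;\ \dots;\ u_{p-1},u_p)\]
that is $A$-safe for some $A$. On every word that fits it, the algorithm outputs $x=g(u_p)$. One such word contains $x$ at most once.
\end{proof}

The following inequality is the core of the paper. Our main theorem will follow by choosing the $b_d$.

\begin{theorem}\label{thm:ineq}
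Let $P_d=\prod_{i<d}(5s/b_i)$, so that $P_1=1$. If the algorithm finds duplicates, then
\begin{equation}\label{eq:ineq}
\frac n2\ \le\ 30ps\,P_p\ +\ 640p^2s^2\sum_{d=1}^{p-1}2^{b_d}P_d.
\end{equation}
\end{theorem}
\begin{proof}
A \textit{node} of depth $d$ is a pair $\nu=(X,J)$, where $X$ is a configuration of depth $d$ and $J=(j_1,\dots,j_{d-1})$ with $0\le j_i<L_i$. Its time is that of $X$. The set of nodes does not depend on the random choices, and the number of nodes of depth $d$ is at most
\[(m+1)\,2^{2ds}\,2^{2s(d-1)}\le 2^{4ds}.\]
Let $A_J=\bigcup_{i<d}R_{i,\le j_i}$, and call $\nu$ \textit{safe} if $X$ is $A_J$-safe. If $\nu$ has time less than $m$, its \textit{critical set} is
\[\Crit(\nu)=\{y\in[n]\setminus R:\ (Xy,J)\text{ is not safe}\}.\]
Our goal is to bound the critical sets of the safe nodes of depth $1$. We begin at depth $p$.

\begin{lemma}\label{lem:last}
With probability at least $1-2^{-s}$, every safe node $\nu$ of depth $p$ and time less than $m$ has $|\Crit(\nu)|\le 30ps$.
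\end{lemma}
\begin{proof}
For $\nu=(X,J)$, let $K(\nu)$ be the set of numbers that occur in every word that fits $X$ and avoids $A_J$. This set is independent of $R_p$. The probability that it has more than $30ps$ elements and is disjoint from $R_p$ is therefore at most $(7/8)^{30ps}\le 2^{-5ps}$. With probability at least $1-2^{-s}$, this happens for no node of depth $p$.

If $\nu$ is safe, then $K(\nu)\cap R_p=\emptyset$ by Definition \ref{def:safe}. It remains to check that $\Crit(\nu)\subseteq K(\nu)$. Let $y\notin R\cup K(\nu)$, and note that $y\notin A_J$. Some word $z$ fits $X$ and avoids $A_J\cup\{y\}$, and $zy$ meets the requirement of Definition \ref{def:safe} for $Xy$ and $x=y$. For $x\ne y$, append $y$ to the word that meets the requirement for $X$ and $x$. Hence $(Xy,J)$ is safe.
\end{proof}

Now let $\nu=(X,J)$ have depth $d<p$. For $0\le j\le L_d$, say that a state $q$ is \textit{$j$-supported} at $\nu$ if $(X;q,u)$ is $(A_J\cup R_{d,\le j})$-safe for some $u$. We will use three properties of this notion.
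\begin{enumerate}
\item[(a)] A $j$-supported state is $j'$-supported for every $j'\le j$, by Lemma \ref{lem:spend}.
\item[(b)] The node $\nu$ is safe exactly when every $q$ is $h_d(q)$-supported at $\nu$.
\item[(c)] Whether $q$ is $j$-supported at $\nu$ depends only on the reserves of index less than $d$, on $R_{d,1},\dots,R_{d,j}$, and on the choices of index greater than $d$.
\end{enumerate}
For $0\le j<L_d$, define
\[D_j(\nu)=\{q\in N_{d,j}:\ q\text{ is not }(j+1)\text{-supported at }\nu\},\qquad \kappa(\nu)=\sum_{j<L_d}|D_j(\nu)|.\]
If $\nu$ is safe, then (a) and (b) give
\begin{equation}\label{eq:miss}
D_j(\nu)\cap N_{d,j+1}=\emptyset\qquad\text{for all }j<L_d.
\end{equation}
In that case every $q\in D_j(\nu)$ has height exactly $j$. We call these states \textit{tight} at $\nu$, and there are $\kappa(\nu)$ of them. For each tight $q$, use (b) to choose a state $u_q$ such that
\[\nu[q]=\big((X;q,u_q),\ (J,h_d(q))\big)\]
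is a safe node of depth $d+1$.

For $i\le d$, let $\nu|_i$ be the node of depth $i$ that keeps the first $i$ pairs of $X$ and the first $i-1$ entries of $J$. The next lemma bounds the number of tight states at all of these depths together. Bounding each depth separately would lose a factor of $p$ per pass, and would give only $\Omega(\log n/\log\log n)$ passes in logarithmic space.

\begin{lemma}\label{lem:tight}
With probability at least $1-2^{1-s}$, the following holds for every node $\nu$ of depth $d<p$. If $\nu|_1,\dots,\nu|_d$ are all safe, then
\[\sum_{i=1}^d b_i\,\kappa(\nu|_i)\le 5ds.\]
\end{lemma}
\begin{proof}
Fix $\nu$. Condition on all the reserves and on the chains of index greater than $d$. Reveal the other chains in the order $i=d,d-1,\dots,1$, and reveal each chain in order of increasing $j$. By (c), the set $D_j(\nu|_i)\subseteq N_{i,j}$ is determined before $N_{i,j+1}$ is revealed. It then misses $N_{i,j+1}$ with probability exactly $2^{-b_i|D_j(\nu|_i)|}$. So the variable
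\[\xi_{i,j}=\begin{cases}2^{b_i|D_j(\nu|_i)|}&\text{if }D_j(\nu|_i)\cap N_{i,j+1}=\emptyset,\\ 0&\text{otherwise}\end{cases}\]
has conditional expectation $1$. By Lemma \ref{lem:product}, the product of the $\xi_{i,j}$ exceeds $2^{5ds}$ with probability at most $2^{-5ds}$. When all the $\nu|_i$ are safe, \eqref{eq:miss} shows that this product equals $2^{\sum_i b_i\kappa(\nu|_i)}$. A union bound over the nodes gives failure probability at most $\sum_{d\ge1}2^{-ds}\le 2^{1-s}$.
\end{proof}

Next we show that the states which are not tight contribute little to a critical set, although there may be $2^s$ of them.

\begin{lemma}\label{lem:slack}
With probability at least $1-3\cdot2^{-s}$, every safe node $\nu$ of depth $d<p$ and time less than $m$ satisfies
\[|\Crit(\nu)|\ \le\ \sum_{q\text{ tight at }\nu}|\Crit(\nu[q])|\ +\ \frac{2}{\delta_d}\big(5ds+\kappa(\nu)\big).\]
\end{lemma}
\begin{proof}
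Fix any node $\nu=(X,J)$ of depth $d<p$ and time less than $m$. For $0\le j<L_d$ and $q\in N_{d,j}$, let
\[C_{j,q}=\big\{y\notin A_J\cup R_{d,\le j}\cup R^{(d+1)}:\ q\text{ is not $j$-supported at }(Xy,J)\big\}.\]
Fix an ordering of $Q$, and let $Y_{j,q}$ consist of the elements of $C_{j,q}$ that lie in no $C_{j,q'}$ with $q'\in N_{d,j}$ and $q'<q$. For each $j$, the sets $Y_{j,q}$ are disjoint and have the same union as the sets $C_{j,q}$. Call the pair $(j,q)$ \textit{hit} if $Y_{j,q}$ meets $R_{d,j+1}$.

\begin{claim}\label{claim:hit}
If $(j,q)$ is hit, then $q\in D_j(\nu)$.
\end{claim}
\begin{proof}
Take $y\in Y_{j,q}\cap R_{d,j+1}$, and suppose that $q$ is $(j+1)$-supported at $\nu$. Then some $(X;q,u)$ is $A'$-safe, where $A'=A_J\cup R_{d,\le j+1}$. Since $y\in A'\setminus R^{(d+1)}$, Lemma \ref{lem:spend} shows that $(X;q,u)y$ is $(A'\setminus\{y\})$-safe. The set $A'\setminus\{y\}$ contains $A_J\cup R_{d,\le j}$, so $q$ is $j$-supported at $(Xy,J)$. This contradicts $y\in C_{j,q}$.
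\end{proof}

\begin{claim}\label{claim:unhit}
Let $Z$ be the sum of $|Y_{j,q}|$ over the pairs that are not hit. With probability at least $1-2^{-5ds}$, we have $Z\le (2/\delta_d)(5ds+\kappa(\nu))$.
\end{claim}
\begin{proof}
Condition on everything except the reserves of index $d$, and reveal these in order. By (c), the sets $Y_{j,q}$ are determined before $R_{d,j+1}$ is revealed. Given them, the pair $(j,q)$ is not hit with probability $\theta=(1-\delta_d)^{|Y_{j,q}|}$. Let $\phi_{j,q}=1/2$ if the pair is hit, and $\phi_{j,q}=\theta^{-1/2}$ if it is not. Its conditional expectation is
\[\frac{1-\theta}{2}+\sqrt\theta\ =\ 1-\frac{(1-\sqrt\theta)^2}{2}\ \le\ 1.\]
For a fixed $j$ the sets $Y_{j,q}$ are disjoint, so the $\phi_{j,q}$ are conditionally independent. Lemma \ref{lem:product} therefore applies to $\xi_j=\prod_q\phi_{j,q}$. If $H$ is the number of hit pairs, then with probability at least $1-2^{-5ds}$,
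\[2^{-H}(1-\delta_d)^{-Z/2}\le 2^{5ds}.\]
Take logarithms, and use $-\log(1-\delta_d)\ge\delta_d$ together with $H\le\kappa(\nu)$, which follows from Claim \ref{claim:hit}.
\end{proof}

With probability at least $1-2^{1-s}$, the bound of Claim \ref{claim:unhit} holds for all nodes at once. Also, the probability that some $N_{d,L_d}$ is nonempty is at most $p\,2^se^{-3s}\le2^{-s}$. Assume from now on that the bound always holds and that every $N_{d,L_d}$ is empty.

Let $\nu$ be safe and let $y\in\Crit(\nu)$. By (b), some $q$ is not $j$-supported at $(Xy,J)$, where $j=h_d(q)<L_d$. Since $y\notin R$, we get $y\in C_{j,q}$. Hence $\Crit(\nu)$ is covered by the sets $Y_{j,q}\setminus R$.

The pairs that are not hit account for at most $Z$ numbers. If $(j,q)$ is hit, then Claim \ref{claim:hit} shows that $q$ is tight and $j=h_d(q)$. For each $y\in Y_{j,q}$, no configuration $(Xy;q,u')$ is $(A_J\cup R_{d,\le j})$-safe, and in particular $(X;q,u_q)y$ is not. So $Y_{j,q}\setminus R\subseteq\Crit(\nu[q])$, and the lemma follows.
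\end{proof}

We can now assemble the adversary. The expected size of $R$ is at most $n/8+(p-1)n/(8p)\le n/4$, so $|R|\le n/2$ with probability at least $1/2$. Since $6\cdot2^{-s}<1/2$, we can fix the random choices so that $|R|\le n/2$ and the conclusions of Lemmas \ref{lem:last}, \ref{lem:tight} and \ref{lem:slack} all hold.

\begin{claim}\label{claim:root}
If $\nu$ is a safe node of depth $1$ and time less than $m$, then $|\Crit(\nu)|$ is at most the right side of \eqref{eq:ineq}.
\end{claim}
\begin{proof}
Form a tree with root $\nu$, in which the children of a node $\mu$ of depth less than $p$ are the nodes $\mu[q]$ with $q$ tight at $\mu$. All nodes of the tree are safe. The proper ancestors of a tree node $\mu$ of depth $d\ge2$ are $\mu|_1,\dots,\mu|_{d-1}$. Lemma \ref{lem:tight}, applied to $\mu|_{d-1}$, and the AM--GM inequality give
\[\prod_{i<d}b_i\,\kappa(\mu|_i)\le(5s)^{d-1}.\]
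By Lemma \ref{lem:tree}, the tree has at most $P_d$ nodes of depth $d$.

Lemma \ref{lem:tight} also gives $\kappa(\mu)\le5ds$ for each tree node $\mu$ of depth $d<p$. The last term in Lemma \ref{lem:slack} is then at most
\[20ds/\delta_d=160\,dspL_d\le 640p^2s^22^{b_d}.\]
Apply Lemma \ref{lem:slack} at every tree node of depth less than $p$, and Lemma \ref{lem:last} at those of depth $p$.
\end{proof}

Suppose that \eqref{eq:ineq} fails. Then for every safe node $\nu$ of depth $1$ and time less than $m$, some number $y$ lies outside $R\cup\Crit(\nu)$. Saying $y$ leads to a safe node of depth $1$ at the next time. At depth $1$, safe means $\emptyset$-safe. Starting from $(0;q_1,q_1)$, we thus reach an $\emptyset$-safe configuration $(m;q_1,u_1)$. By Lemma \ref{lem:ends}, the algorithm does not find duplicates. This completes the proof of Theorem \ref{thm:ineq}.
\end{proof}

\begin{theorem}\label{thm:main}
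Let $m>n\ge2^{16}$ and $s\ge\log m$. If a $p$-pass algorithm with space $s$ finds duplicates, then $s\ge n/60$ if $p=1$, and $s\ge\frac1{660}\,n^{1/p}(\log n)^{1-2/p}$ if $p\ge2$.
\end{theorem}
\begin{proof}
For $p=1$, inequality \eqref{eq:ineq} reads $n/2\le30s$.

Let $p\ge2$, and write $\ell=\log n$ and $M=(n/\ell^2)^{1/p}$. We must show that $s\ge M\ell/660$. Since $s\ge\ell$, we may assume that $M>16$. As $\ell\ge16$, we have $\ell/2\le p\log M\le\ell$, and in particular $p\le s$.

Put $\beta=\frac12\log M$, so that $\beta\ge2$ and $\ell/4\le p\beta\le\ell$. Choose
\[b_d=(p-1-d)\beta\quad\text{for }d\le p-2,\qquad b_{p-1}=1.\]
These values lie in $[1,s]$. The geometric mean of the $d-1$ largest of the numbers $1,\dots,p-2$ is at least that of all of them, which is at least $(p-2)/e$. For $2\le d\le p-1$ we have $p-2\ge p/3$, and so
\[\prod_{i<d}b_i\ \ge\ \Big(\frac{p\beta}{3e}\Big)^{d-1}\ \ge\ \Big(\frac{\ell}{33}\Big)^{d-1}.\]

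Suppose that $s<M\ell/660$. Then $P_d\le(165s/\ell)^{d-1}\le(M/4)^{d-1}$ for $1\le d\le p-1$, and $P_p\le5s(M/4)^{p-2}$. Since $\sqrt M\le M/4$, we also have $2^{b_d}\le2(M/4)^{p-1-d}$. The right side of \eqref{eq:ineq} is therefore at most
\[(150p+1280p^3)\,s^2\Big(\frac M4\Big)^{p-2}\ \le\ \frac{1430\cdot16}{660^2}\cdot\frac{p^3}{4^p}\cdot M^p\ell^2\ <\ \frac n2,\]
because $p^3\le4^p$ and $M^p\ell^2=n$. This contradicts Theorem \ref{thm:ineq}.
\end{proof}

\section{Counting in buckets}\label{sec:upper}

The algorithms in this section are well known (see \cite{Tar07,GGMW20}). We spell them out in order to compare their logarithmic factors with those of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:bucket}
Let $m>n$ and $k\ge2$. With $r$ passes and $O(k\log n)$ bits of space, one can find an interval of at most $\lceil n/k^r\rceil$ numbers that includes a duplicate.
\end{lemma}
\begin{proof}
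Ignore all but the first $n+1$ entries. Maintain an interval $I$, initially $[n]$, that receives more than $|I|$ of these entries. In each pass, split $I$ into at most $k$ intervals of size at most $\lceil|I|/k\rceil$, and count the entries in each. One of them receives more entries than its size, and it becomes the new $I$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $m>n$ and $p\ge1$, some $p$-pass algorithm finds duplicates with $O(n^{1/p}(\log n)^{1-1/p})$ bits of space.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:bucket} with $k=\lceil(n/\log n)^{1/p}\rceil$ and $r=p-1$. This leaves an interval of $O(k\log n)$ numbers. In the last pass, keep one bit for each of them to record whether it has appeared, and output the first one that appears again.
\end{proof}

\begin{corollary}\label{cor:passes}
There is a constant $C$ such that, whenever $m>n\ge2^{16}$ and $C\log m\le s\le n$, the least number of passes needed to find duplicates with space $s$ is
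\[\Theta\left(\frac{\log n}{\log(s/\log n)}\right).\]
\end{corollary}
\begin{proof}
For the upper bound, use Lemma \ref{lem:bucket} with $k=\Theta(s/\log n)$ until the interval is a single number. For the lower bound, both cases of Theorem \ref{thm:main} imply
\[(660s/\log n)^p\ \ge\ n/\log^2n\ \ge\ \sqrt n.\qedhere\]
\end{proof}

\section{Other forms of the problem}\label{sec:general}

\subsection{Listing candidates}

Say that an algorithm \textit{narrows by a factor of $k$} if it always outputs a set of at most $n/k$ numbers, one of which occurs at least twice in the stream. By Lemma \ref{lem:bucket}, this is possible with $p$ passes and $O(k^{1/p}\log n)$ bits. The proof of Theorem \ref{thm:ineq} gives a matching lower bound.

\begin{theorem}\label{thm:list}
Let $n$ be sufficiently large, $m>n$, $s\ge\log m$ and $1\le k\le n^{1/9}$. If a $p$-pass algorithm with space $s$ narrows by a factor of $k$, then $s\ge\frac1{160}\,k^{1/p}\log n$.
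\end{theorem}
\begin{proof}
The required changes are given in Appendix \ref{sec:app}.
\end{proof}

In a stream of $m$ letters from $[k]$, some letter occurs at least $m/k$ times. Even if we ask for much less, an algorithm cannot save more than a constant factor over counting exactly.

\begin{corollary}\label{cor:letter}
Let $m$ be sufficiently large, $2\le k\le m^{1/18}$ and $s\ge\log m$. Suppose a $p$-pass algorithm with space $s$, given any stream in $[k]^m$, outputs a letter that occurs more than $\sqrt m$ times. Then $s=\Omega(k^{1/p}\log m)$.
\end{corollary}
\begin{proof}
Let $n=k\lfloor\sqrt m\rfloor$, so that $\sqrt m\le n<m$ and $k\le n^{1/9}$. Split $[n]$ into $k$ equal blocks. Given a stream in $[n]^m$, replace each entry by the name of its block and run the algorithm. The block it outputs receives more entries than its size, so it includes a duplicate. Now apply Theorem \ref{thm:list}.
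\end{proof}

\subsection{The weak pigeonhole principle}

View entry $t$ of the stream as the hole of pigeon $t$. An \textit{ordered read-$p$ program} is a layered $n$-way branching program that queries pigeons $1,\dots,m$ in order, $p$ times over. Its \textit{size} is its number of vertices. The following bound does not depend on $m$.

\begin{corollary}\label{cor:bp}
Let $m>n\ge2^{16}$. An ordered read-$p$ program that always outputs a hole with at least two pigeons has size $2^{\Omega(n^{1/p})}$.
\end{corollary}
\begin{proof}
A program of size $S$ has $S\ge m$, and it is a $p$-pass algorithm with space $\lceil\log S\rceil$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Open Problems}

The number of passes is now known up to a constant factor, but several nearby questions are not settled by our argument.

\begin{enumerate}
\item \textbf{The last logarithmic factor.} Theorems \ref{thm:main} and \ref{thm:upper} differ by a factor of $O((\log n)^{1/p})$. With two passes, is the right answer $\sqrt n$ or $\sqrt{n\log n}$? Does it depend on the length of the stream?

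\item \textbf{Passes in different orders.} A configuration describes all passes at the same point of the stream, so our proof needs them to share an order. What happens if the algorithm may also read backwards, or may choose a new order for each pass?

\item \textbf{Randomness in logarithmic space.} Tarui \cite{Tar07} also asked about Las Vegas algorithms for $m=n+1$ with $O(\log n)$ bits. Do they need more than a constant number of passes? Is the $O(\log\log n)$-pass algorithm of \cite{IPW11} optimal?

\item \textbf{Very long streams.} Our bounds are on $\max(s,\lceil\log m\rceil)$. If the position in the stream is given for free and $\log m$ is much larger than $s$, how much can the position substitute for memory?
\end{enumerate}

\appendix
\section{Omitted proofs}\label{sec:app}

\subsection*{Proof of Theorem \ref{thm:list}}

\begin{proof}
Write $\ell=\log n$. If $p+1>\ell$, then $k^{1/p}\le2$, and the bound follows from $s\ge\ell$. If $s>n^{1/8}$, then $s\ge k\ell$ for large $n$. So we may assume that $p+1\le\ell\le s\le n^{1/8}$.

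The output function $g$ now maps each state to a set of at most $n/k$ numbers. Add a pass $p+1$ that never changes the state. Repeat Section \ref{sec:lower} with $p+1$ in place of $p$, with $R_{p+1}=\emptyset$, and with the first case of Definition \ref{def:safe} replaced by the following.

\begin{quote}
A configuration $X=(t;q_1,u_1;\dots;q_{p+1},u_{p+1})$ is $A$-safe if some word fits $X$, avoids $A$, and contains no element of $g(q_{p+1})$ more than once.
\end{quote}

The first case of the definition was used in three places, and we check each of them.

\begin{enumerate}
\item \textit{The base case of Lemma \ref{lem:spend}.} Part 1 is again immediate. For part 2, let $z$ witness that $X$ is $A$-safe, and let $y\in A$. Then $y$ occurs only once in $zy$, so $zy$ witnesses that $Xy$ is $(A\setminus\{y\})$-safe.

\item \textit{Lemma \ref{lem:ends}.} The empty word still shows that the starting configuration is safe. From a safe configuration of time $m$ we obtain, as before, a configuration of depth $p+1$ with $q_{i+1}=u_i$ for all $i\le p$. Its witness is a stream on which the algorithm outputs $g(q_{p+1})$, and no element of this set occurs twice in it.

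\item \textit{Lemma \ref{lem:last}.} Let $\nu=(X,J)$ be a safe node of depth $p+1$ and time less than $m$, with witness $z$. If $y\notin R\cup g(q_{p+1})$, then $zy$ witnesses that $(Xy,J)$ is safe. Hence $|\Crit(\nu)|\le n/k$, and this bound replaces the one in Lemma \ref{lem:last}.
\end{enumerate}

The rest of the proof of Theorem \ref{thm:ineq} is unchanged, and it gives
\[\frac n2\ \le\ \frac nk\,P_{p+1}+640(p+1)^2s^2\sum_{d=1}^{p}2^{b_d}P_d.\]
Take $b_d=\ell/8$ for all $d$. Then $P_d=(40s/\ell)^{d-1}$, and $\sum_{d\le p}P_d\le P_{p+1}$. For large $n$ we also have
\[640(p+1)^2s^22^{\ell/8}\ \le\ 640s^4n^{1/8}\ \le\ 640n^{5/8}\ \le\ n/k.\]
It follows that $n/2\le(2n/k)(40s/\ell)^p$. Therefore $s\ge(k/4)^{1/p}\ell/40\ge k^{1/p}\ell/160$.
\end{proof}

\end{document}
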